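\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\overline M}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation and Discussion}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Sally modules and ideals of small $j$-multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Cohen-Macaulay module over a Noetherian local ring and $I$ an
ideal with suitable residual properties. Polini and Xie showed that $\gr_I(M)$
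is Cohen-Macaulay when $I$ has minimal $j$-multiplicity, and that it is almost
Cohen-Macaulay when $I$ has almost minimal $j$-multiplicity and $M/IM$ has
positive depth. We give a short proof of both theorems, based on Nakayama's
lemma and the associated primes of the Sally module. It works in all
dimensions at once, reproves Sally's conjecture, and removes the depth
hypothesis from the first theorem. When $M/IM$ has finite length, we determine
exactly when the second conclusion holds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the theorems of Polini
and Xie \cite{PX} that deduce high depth of an associated graded module from a
small value of the $j$-multiplicity.

The subject began with the maximal ideal of a $d$-dimensional Cohen-Macaulay
local ring $(R,\m)$. Abhyankar \cite{Ab} found the inequality
$e(R)\ge\mu(\m)-d+1$, and Sally \cite{S1} showed that equality makes
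$\gr_\m(R)$ Cohen-Macaulay. Her study of the next value of $e(R)$ in \cite{S2}
led to the conjecture that then $\dep\gr_\m(R)\ge d-1$. It was settled by Rossi
and Valla \cite{RV1} and by Wang \cite{W}. For an $\m$-primary ideal $I$ with
minimal reduction $J$, the two hypotheses become $I^2=JI$ and
$\lambda(I^2/JI)=1$, and the conclusions persist; see \cite{CPV} and the
monograph \cite{RV}, which also treats modules. Polini and Xie passed to ideals
of arbitrary height by means of the $j$-multiplicity of Achilles and Manaresi
\cite{AM} and the Artin-Nagata properties studied in \cite{U,JU}. Their work was
continued by Mantero and Xie \cite{MX}.

The proofs in \cite{PX} quote the case of finite colength from \cite{RV}. For
almost minimal $j$-multiplicity they then follow the plan of Rossi and Valla:
reduce to dimension two, compare the Hilbert coefficients of the $I$-adic and
Ratliff-Rush filtrations, and bound the reduction number by a determinant
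argument. Kumashiro \cite[Proposition 3.2]{K} has recently made a determinant
argument work in every dimension, for $\m$-primary ideals in rings with a
coefficient field.

Our proof uses no Ratliff-Rush filtration, no higher Hilbert coefficients, no
bound on reduction numbers and no reduction to dimension two, and it does not
assume the case of finite colength. Its object is the Sally module
$S=\bigoplus_{n\ge2}I^nM/J^{n-1}IM$ of Vasconcelos \cite{V}, viewed over
$A=R[X_1,\dots,X_d]$. As in the $\m$-primary case, $S$ has no associated prime
other than $\m A$. We filter $S$ by the degrees of its generators, as Vaz Pinto
did in \cite{VP} (see also \cite{CPV,P}). The new step is Lemma~\ref{key}: if
$\lambda(I^2M/JIM)\le1$, then the quotients of $S$ by the terms of this
filtration acquire no further associated primes. This takes one application of
Nakayama's lemma, and it shows that $S$ is an iterated extension of copies of
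$A/\m A$.

Section 2 contains the definitions. In Section 3 we prove the facts about
residual intersections that we need and deduce the main theorem
\cite[Theorem 3.9]{PX}, on minimal $j$-multiplicity, without its hypothesis on
$\dep M/IM$ (Theorem~\ref{main1}). In Section 4 we treat
\cite[Theorem 4.8]{PX}, on almost minimal $j$-multiplicity
(Theorem~\ref{main2}). That statement allows either $\dep M/IM\ge1$ or
$\dim M/IM=0$. In the first case we prove it as stated. In the second it is
false as stated (Example~\ref{example}), because almost minimal
$j$-multiplicity does not imply the classical condition $\lambda(I^2M/JIM)=1$.
We show that in this case the classical condition is necessary and sufficient
for the conclusion.

\section{Minimal $j$-multiplicity}

This section sets up the notation and records the results on general elements
that we quote.

Throughout, $(R,\m,k)$ is a Noetherian local ring, $M$ is a finite $R$-module of
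dimension $d\ge1$, and $I=(a_1,\dots,a_s)$ is a proper ideal. We replace $R$ by
$R/\Ann M$, so that $M$ is faithful and $\dim R=d$. The definitions below
involve general elements and so require $k$ to be infinite, which we assume.
(For finite $k$ the hypotheses are to be read over $R[Z]_{\m R[Z]}$, the
extension made in \cite{PX}; it does not change the depth of $\gr_I(M)$.)

Length is denoted by $\lambda$, and the zero module has infinite depth. We use
freely the depth lemma for short exact sequences and the inequality
$\dep N\le\dim R/\p$ for $\p\in\Ass N$ \cite[1.2.9, 1.2.13]{BH}.

The module $\gr_I(M)=\bigoplus_{n\ge0}I^nM/I^{n+1}M$ has dimension $d$. The
\emph{analytic spread} $\ell(I,M)$ is the dimension of $\gr_I(M)\otimes_Rk$, and
the \emph{$j$-multiplicity} is
\[
j(I,M)=\lim_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,
\lambda\big(H^0_\m(I^nM/I^{n+1}M)\big).
\]
An ideal $J\subseteq I$ is a \emph{reduction} of $I$ on $M$ if $I^{n+1}M=JI^nM$
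for $n\gg0$. An element $x\in I$ is \emph{superficial} on a module $N$ if, for
some $c$, one has $(I^{n+1}N:_Nx)\cap I^cN=I^nN$ for all $n\ge c$. Given
$x_1,\dots,x_d\in I$, we always write
\[
J_i=(x_1,\dots,x_i),\qquad J=J_d,\qquad \M=M/(J_{d-1}M:_MI^\infty),
\]
with $J_0=0$. The sequence is \emph{superficial} if each $x_i$ is superficial on
$M/J_{i-1}M$.

A property holds for \emph{general} elements $x_i=\sum_j\alpha_{ij}a_j$,
$1\le i\le e$, if it holds whenever the residue of $(\alpha_{ij})$ lies in a
suitable dense open subset of $k^{es}$. We quote three facts.
\begin{itemize}
\item A general element of $I$ is superficial on a given finite module
\cite[8.5.7]{SH}.
\item General elements $x_1,\dots,x_d$ generate a reduction of $I$
\cite[8.6.6]{SH}.
\item If $\ell(I,M)=d$, then $j(I,M)=\lambda(\M/x_d\M)$ for general
$x_1,\dots,x_d$ (\cite[3.8]{AM}, \cite[3.6]{NU}, \cite[2.5]{X}).
\end{itemize}
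In the last situation $x_d$ is regular on $\M$, since $\M/x_d\M$ has finite
length and $\m\notin\Ass\M$. Thus $\M/I\M\cong x_d\M/x_dI\M$, so
$\lambda(\M/x_d\M)=\lambda(I\M/x_dI\M)$ and
\begin{equation}\label{jformula}
j(I,M)=\lambda(I\M/I^2\M)+\lambda(I^2\M/x_dI\M).
\end{equation}

\begin{Definition}[{\cite[Definitions 2.4 and 4.1]{PX}}]\label{def}
Assume $\ell(I,M)=d$. The ideal $I$ has \emph{minimal}, respectively
\emph{almost minimal}, \emph{$j$-multiplicity} on $M$ if
$j(I,M)-\lambda(I\M/I^2\M)$ equals $0$, respectively $1$, for general
$x_1,\dots,x_{d-1}$.
\end{Definition}

We also need a standard property of superficial sequences.

\begin{Lemma}\label{superficial}
If $x_1,\dots,x_d$ is superficial, then $J_iM\cap I^{n+1}M=J_iI^nM$ for
$0\le i\le d$ and $n\gg0$.
\end{Lemma}

\begin{proof}
Let $i\ge1$, $N=M/J_{i-1}M$ and $n\gg0$. The Artin-Rees lemma gives
$x_iN\cap I^{n+1}N\subseteq x_iI^cN$, so $x_iN\cap I^{n+1}N=x_iI^nN$ by
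superficiality. Hence $J_iM\cap I^{n+1}M=x_iI^nM+(J_{i-1}M\cap I^{n+1}M)$, and
we conclude by induction on $i$.
\end{proof}

\section{Cohen-Macaulayness of the associated graded module}

In this section we find the associated primes of the Sally module and deduce
the theorem on minimal $j$-multiplicity. From now on $M$ is Cohen-Macaulay.

The residual hypotheses of \cite{PX} are as follows. The ideal $I$ satisfies
$G_d$ on $M$ if for each $\p\in V(I)$ of height $e<d$ there are
$y_1,\dots,y_e\in I$ with $IM_\p=(y_1,\dots,y_e)M_\p$. For a prime $\p$ put
\[
c(\p)=\begin{cases}\hgt\p&\text{if }I\subseteq\p,\\
\hgt\p+1&\text{otherwise.}\end{cases}
\]
For $y_1,\dots,y_i\in I$, the submodule $H=(y_1,\dots,y_i)M:_MI$ is a
\emph{geometric $i$-residual intersection} if $IM_\p=(y_1,\dots,y_i)M_\p$
whenever $c(\p)\le i$. The ideal $I$ satisfies $AN^-_{d-2}$ on $M$ if $M/H$ is
Cohen-Macaulay (or zero) for all such $H$ with $0\le i\le d-2$.

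We call a sequence $x_1,\dots,x_d$ in $I$ \emph{admissible} if $J$ is a
reduction of $I$ on $M$ and, for $0\le i\le d$,
\begin{equation}\label{adm}
IM_\p=J_iM_\p\quad\text{for all primes $\p\ne\m$ with }c(\p)\le i.
\end{equation}
In particular $IM$ and $JM$ then agree on the punctured spectrum, so the
modules $I^nM/J^{n-1}IM$ have finite length.

The first two lemmas adapt arguments of Ulrich \cite[Section 1]{U} to modules;
compare \cite[Lemmas 3.1 and 3.2]{PX}.

\begin{Lemma}\label{choice}
Assume $I$ satisfies $G_d$ on $M$, and let $U\subseteq k^{ds}$ be dense and
open. There is an admissible superficial sequence whose coefficient matrix has
residue in $U$.
\end{Lemma}

\begin{proof}
After shrinking $U$, it is the nonvanishing locus of a nonzero polynomial and
all its points give reductions. We choose the $x_i$ one at a time. A general
choice keeps the sequence superficial, and keeps the polynomial nonzero after
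the chosen coefficients are substituted.

Let $\nu_i(\p)$ be the least $e$ such that $IM_\p=(J_i+(y_1,\dots,y_e))M_\p$ for
some $y_1,\dots,y_e\in I$. It suffices to arrange that
\[
\nu_i(\p)\le\max\{0,\,c(\p)-i\}\quad\text{for all }\p\ne\m.
\]
For $i=0$ this follows from $G_d$. Assume it for some $i<d$. Since
$\nu_{i+1}\le\nu_i$, we need only ensure $\nu_{i+1}(\p)<\nu_i(\p)$ at the primes
$\p\neq\m$ with $\nu_i(\p)=c(\p)-i>0$. These are finite in number. Indeed, the
sets $Z_e=\{\p\mid\nu_i(\p)\ge e\}$ are closed, and empty for $e>s$. By the
bound on $\nu_i$, such a prime is minimal in $Z_e$ or in $Z_e\cap V(I)$, where
$e=\nu_i(\p)$.

Fix one of these primes, with corresponding elements $y_1,\dots,y_e$.
Multiplication by $x=\sum\alpha_ja_j$ gives a linear map
\[
M\otimes k(\p)\longrightarrow\big(IM/(J_i+(y_2,\dots,y_e))M\big)\otimes k(\p).
\]
If it is onto, the choice $x_{i+1}=x$ gives $\nu_{i+1}(\p)<e$. It is onto for
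$x=y_1$. So a suitable minor, with denominators cleared, is a nonzero polynomial
$h$ over $R/\p$ such that the map is onto whenever $h(\alpha)\ne0$. Let
$\mathfrak c$ be the ideal generated by the coefficients of $h$. Then $h$
reduces to a nonzero polynomial with coefficients in the $k$-vector space
$\mathfrak c/\m\mathfrak c$, so $h(\alpha)\ne0$ for general $\alpha$. Hence a
general $x_{i+1}$ works at all the primes in question.
\end{proof}

\begin{Lemma}\label{residual}
Assume $I$ satisfies $AN^-_{d-2}$ on $M$, let $x_1,\dots,x_d$ be admissible, and
put $H_i=J_iM:_MI$. For $0\le i\le d-1$:
\begin{itemize}
\item[(a)] $H_i\cap IM=J_iM$ and $H_i=J_iM:_Mx_{i+1}=J_iM:_MI^\infty$;
\item[(b)] $M/J_iM$ and $H_i/J_iM$ have depth at least $d-i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume $\dep M/J_iM\ge d-i$, which holds for $i=0$. We deduce the other
assertions for $i$ and this inequality for $i+1$.

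Let $\p\in\Ass(IM/J_iM)$. Then $\dim R/\p\ge d-i$, so $\hgt\p\le i$, while
$c(\p)>i$ by \eqref{adm}. Thus $I\not\subseteq\p$ and $c(\p)=i+1$. Now
$J_iM_\p\ne M_\p=J_{i+1}M_\p$, which forces $x_{i+1}\notin\p$. So $x_{i+1}$ is
regular on $IM/J_iM$. This gives $H_i\cap IM=J_iM$. It also shows that
$x_{i+1}^ev\in J_iM$ implies $Iv\subseteq J_iM$ for $v\in M$, and (a) follows.

By (a) there is an exact sequence
\[
0\longrightarrow M/H_i\xrightarrow{\ x_{i+1}\ }M/J_iM\longrightarrow
M/J_{i+1}M\longrightarrow0.
\]
So $M/H_i$, if nonzero, has positive depth and dimension at least $d-i$. For
$i\le d-2$ it is Cohen-Macaulay, by \eqref{adm} and $AN^-_{d-2}$. In every case
$\dep M/H_i\ge d-i$. The depth lemma now gives $\dep H_i/J_iM\ge d-i$ and
$\dep M/J_{i+1}M\ge d-i-1$.
\end{proof}

Part (a) identifies $I\M$ with $IM/J_{d-1}M$. Therefore
\begin{equation}\label{defect}
I^2\M/x_dI\M\cong(I^2M+J_{d-1}M)/(JIM+J_{d-1}M).
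\end{equation}

\begin{Notation}\label{setting}
Assume $I$ satisfies $AN^-_{d-2}$ on $M$ and fix an admissible sequence. As in
the treatment of Sally modules in \cite{RV}, we compare the $I$-adic filtration
with the filtration
\[
F_n=M\quad(n\le0),\qquad F_n=J^{n-1}IM\quad(n\ge1).
\]
Let $A=R[X_1,\dots,X_d]$ and $B=A[Y]$ act on $M[t,t^{-1}]$ by $X_i\mapsto x_it$
and $Y\mapsto t^{-1}$. With $I^n=R$ for $n\le0$, put
\[
E=\bigoplus_{n\in\mathbb Z}I^nM\,t^n,\qquad
L=\bigoplus_{n\in\mathbb Z}F_n\,t^n,\qquad S=E/L,\qquad C=L/YL.
\]
Thus $S$ is the Sally module, $C=\bigoplus_{n\ge0}F_n/F_{n+1}$ and
$E/YE=\gr_I(M)$. Since $J$ is a reduction, these three modules are finite over
$A$, and $E$ and $L$ are finite over $B$. Depth over $A$ or $B$ is taken at the
maximal ideal generated by $\m$ and the variables. For $\gr_I(M)$ this is the
usual depth, by finiteness over $A$.
\end{Notation}

\begin{Proposition}\label{comparison}
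In the setting of \ref{setting}, let $C^{(i)}=C/(X_1,\dots,X_i)C$.
\begin{itemize}
\item[(a)] For $0\le i<d$, the kernel $K_i$ of $X_{i+1}$ on $C^{(i)}$ is
concentrated in degree zero and is isomorphic to $H_i/J_iM$.
\item[(b)] $\dep C\ge d$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first show, by the double induction familiar from $d$-sequences and also
used in \cite{PX}, that
\begin{equation}\label{intersection}
J_iM\cap F_{n+1}=J_iF_n\qquad(n\ge0,\ 0\le i\le d).
\end{equation}
This is clear if $n=0$ or $i=d$. Otherwise use induction on $n$ and descending
induction on $i$. An element of the left side lies in $J_{i+1}F_n$, so it is
$u+x_{i+1}v$ with $u\in J_iF_n$ and $v\in F_n$. By Lemma~\ref{residual}(a),
$v\in H_i\cap F_n=J_iM\cap F_n=J_iF_{n-1}$. Hence $x_{i+1}v\in J_iF_n$, as
required.

(a) Let $v\in F_n$ represent an element of $K_i$ of degree $n\ge0$. Then
$x_{i+1}v\in F_{n+2}+J_iF_n$, and \eqref{intersection} gives
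\[
x_{i+1}v\in(J_{i+1}M\cap F_{n+2})+J_iM=x_{i+1}F_{n+1}+J_iM.
\]
Hence $v\in F_{n+1}+(H_i\cap F_n)$. If $n\ge1$, then $H_i\cap F_n=J_iF_{n-1}$ and
$v$ represents zero. In degree zero, since $x_{i+1}H_i\subseteq J_iM$, we get
$K_i=(H_i+IM)/IM\cong H_i/J_iM$.

(b) We prove $\dep C^{(i)}\ge d-i$ by descending induction, the case $i=d$ being
trivial. Let $i<d$ and $N=C^{(i)}/K_i$. By (a), $K_i\cap X_{i+1}C^{(i)}=0$. So
$X_{i+1}$ is regular on $N$, and
\[
0\longrightarrow K_i\longrightarrow C^{(i+1)}\longrightarrow N/X_{i+1}N
\longrightarrow0
\]
is exact. As $\dep K_i\ge d-i$ by Lemma~\ref{residual}(b), we obtain in turn
$\dep N/X_{i+1}N\ge d-i-1$, $\dep N\ge d-i$ and $\dep C^{(i)}\ge d-i$.
\end{proof}

For $\m$-primary ideals the next statement goes back to \cite{V}. An embedding
like the one in its proof appears in \cite[Proposition 2.6]{K}.

\begin{Corollary}\label{unmixed}
In the setting of \ref{setting}, $\Ass_AS\subseteq\{\m A\}$.
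\end{Corollary}

\begin{proof}
We have $S\subseteq M[t,t^{-1}]/L=\bigcup_{e\ge0}t^eL/L$, and each factor
$t^{e+1}L/t^eL$ is isomorphic to $C$. So any $Q\in\Ass_AS$ is associated to the
graded module $C$, and $\dim A/Q\ge\dep C\ge d$. The components of $S$ have
finite length, so $Q\supseteq\m A$. Since $A/\m A=k[X_1,\dots,X_d]$ is a domain
of dimension $d$, we get $Q=\m A$.
\end{proof}

The main theorem of \cite{PX} now follows.

\begin{Theorem}\label{main1}
Let $M$ be a Cohen-Macaulay module of dimension $d$, and let $I$ be an ideal
with $\ell(I,M)=d$ that satisfies $G_d$ and $AN^-_{d-2}$ on $M$. If $I$ has
minimal $j$-multiplicity on $M$, then $\gr_I(M)$ is Cohen-Macaulay, and
$I^2M=JIM$ for an ideal $J\subseteq I$ generated by $d$ elements.
\end{Theorem}

\begin{proof}
By \eqref{jformula} and Lemma~\ref{choice}, there is an admissible superficial
sequence with $I^2\M=x_dI\M$. By \eqref{defect}, $I^2M\subseteq JIM+J_{d-1}M$.
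Induction gives $I^{n+1}M\subseteq J^nIM+J_{d-1}M$ for all $n\geq 1$, and
Lemma~\ref{superficial} turns this into
\[
I^{n+1}M=J^nIM+J_{d-1}I^nM\qquad(n\gg0).
\]
Thus a power of $X_d$ annihilates $S/(X_1,\dots,X_{d-1})S$. By Nakayama's lemma,
$S$ vanishes at the prime $(\m,X_1,\dots,X_{d-1})$, hence at $\m A$.
Corollary~\ref{unmixed} gives $S=0$. So $I^2M=JIM$, and $\gr_I(M)=C$ is
Cohen-Macaulay by Proposition~\ref{comparison}(b).
\end{proof}

\section{Almost minimal $j$-multiplicity}

We now study $S$ when $I^2M/JIM$ has length one. In the setting of
\ref{setting}, define for $i\ge1$ the $A$-submodules
\[
L^{(i)}=\bigoplus_{n\le i}I^nM\,t^n\ \oplus\ \bigoplus_{n>i}J^{n-i}I^iM\,t^n
\]
of $E$; they induce the filtration of \cite{VP} on $S$. We have $L^{(1)}=L$ and
\begin{equation}\label{chain}
L^{(i+1)}=L^{(i)}+It\,L^{(i)},\qquad L^{(i)}=E\ \text{ for }i\gg0.
\end{equation}
The $A$-module $L^{(i+1)}/L^{(i)}$ is generated by its component
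$I^{i+1}M/JI^iM$ of degree $i+1$.

\begin{Lemma}\label{key}
If $\Ass_A(E/L^{(i)})\subseteq\{\m A\}$ and $L^{(i+1)}/L^{(i)}\cong A/\m A$,
then $\Ass_A(E/L^{(i+1)})\subseteq\{\m A\}$.
\end{Lemma}

\begin{proof}
Write $N=E/L^{(i)}$ and $L^{(i+1)}/L^{(i)}=Aw$. Suppose that $N/Aw$ has an
associated prime other than $\m A$. As $N$ is a quotient of $S$, this prime
strictly contains $\m A$. So it contains an element $f$ whose image in
$k[X_1,\dots,X_d]$ is irreducible. Then $\q=\m A+fA$ is prime, $f$ is regular on
$N$, and
\[
fv=gw\qquad\text{for some }v\in N\setminus Aw\text{ and }g\in A.
\]
If $g\in\q$, then $gw=fhw$ for some $h\in A$, and cancelling $f$ gives $v\in Aw$.
So $g\notin\q$, and $w\in fN_\q$. In other words, the module
\[
W=(L^{(i)}+fE)_\q
\]
contains $L^{(i+1)}_\q$. For $a\in I$, multiplication by $at$ is an $A$-linear
endomorphism of $E$ that sends $L^{(i)}+fE$ into $L^{(i+1)}+fE$. It therefore
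sends $W$ into itself, and \eqref{chain} gives $W=E_\q$. Thus $N_\q=fN_\q$, and
$N_\q=0$ by Nakayama's lemma. This is impossible, because $N$ contains a copy of
$A/\m A$.
\end{proof}

\begin{Theorem}\label{sally}
In the setting of \ref{setting}, assume $\lambda(I^2M/JIM)\le1$. Then $S$ has a
finite filtration with factors isomorphic to $A/\m A$, and
$\dep\gr_I(M)\ge d-1$.
\end{Theorem}

\begin{proof}
There is $a\in I$ with $I^2M=JIM+aIM$. For $i\ge1$, multiplication by $a$ maps
$I^{i+1}M/JI^iM$ onto $I^{i+2}M/JI^{i+1}M$, so all these modules have length at
most one. Hence each $L^{(i+1)}/L^{(i)}$ is a cyclic $A/\m A$-module.

Suppose $\Ass_A(E/L^{(i)})\subseteq\{\m A\}$, which is true for $i=1$ by
Corollary~\ref{unmixed}. Then the submodule $L^{(i+1)}/L^{(i)}$ is zero or
isomorphic to $A/\m A$. In either case $\Ass_A(E/L^{(i+1)})\subseteq\{\m A\}$, by
Lemma~\ref{key}. Induction on $i$ gives the filtration.

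It follows that $\dep S\ge d$, since $X_1,\dots,X_d$ is a regular sequence on
each factor. The element $Y$ is regular on $L$ and on $E$, so
$\dep L=\dep C+1\ge d+1$. The sequence $0\to L\to E\to S\to0$ gives
$\dep E\ge d$, and therefore $\dep\gr_I(M)=\dep E-1\ge d-1$.
\end{proof}

If $M/IM$ has finite length, any $d$ elements generating a reduction of $I$ on
$M$ form an $M$-regular sequence, and hence an admissible one. Also
$AN^-_{d-2}$ holds automatically, since the residual intersections involved
have the form $(y_1,\dots,y_i)M$ for $M$-regular sequences $y_1,\dots,y_i$. So
Theorem~\ref{sally} contains Sally's conjecture and its extension to ideals of
definition of modules.

\begin{Theorem}\label{main2}
Let $M$ be a Cohen-Macaulay module of dimension $d$, and let $I$ be an ideal
with $\ell(I,M)=d$ that satisfies $G_d$ and $AN^-_{d-2}$ on $M$. Assume that $I$
has almost minimal $j$-multiplicity on $M$.
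\begin{itemize}
\item[(a)] If $\dep M/IM\ge1$, then $\dep\gr_I(M)\ge d-1$.
\item[(b)] If $\dim M/IM=0$, then $\dep\gr_I(M)\ge d-1$ if and only if
$\lambda(I^2M/JIM)=1$ for some reduction $J$ of $I$ on $M$ generated by $d$
elements.
\end{itemize}
\end{Theorem}

\begin{proof}
The ``if'' part of (b) was just explained. For the rest, use \eqref{jformula}
and Lemma~\ref{choice} to choose an admissible superficial sequence for which
the module \eqref{defect} has length one. That module is the quotient of
$I^2M/JIM$ by the submodule of finite length
\[
V=\big(JIM+(J_{d-1}M\cap I^2M)\big)/JIM.
\]

(a) By Theorem~\ref{sally} it is enough to show that $V=0$. Now $V$ is contained
in $(JIM+J_{d-1}M)/JIM$, which is filtered with factors
\[
(JIM+J_{i+1}M)/(JIM+J_iM),\qquad0\le i\le d-2.
\]
The $i$th factor is the image of $X_{i+1}\colon C^{(i)}_0\to C^{(i)}_1$, so it is
isomorphic to $(M/IM)/K_i$. It has positive depth, because $\dep M/IM\ge1$ and
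$\dep K_i\ge d-i\ge2$. Hence $V=0$.

(b) Assume $\dep\gr_I(M)\ge d-1$. The initial forms of the superficial sequence
$x_1,\dots,x_{d-1}$ are then a regular sequence on $\gr_I(M)$, and so
$J_{d-1}M\cap I^2M=J_{d-1}IM$ by the Valabrega-Valla criterion; see
\cite[Chapter 1]{RV} for both facts. Thus $V=0$ and $\lambda(I^2M/JIM)=1$.
\end{proof}

We close by showing that the condition in (b) can fail, so that
\cite[Theorems 4.7 and 4.8]{PX} need it as a hypothesis when $\dim M/IM=0$. The
ideal is the standard example of one that is not Ratliff-Rush closed.

\begin{Example}\label{example}
Let $M=R=k[[y,z]]$ and $I=(y^4,y^3z,yz^3,z^4)$. Being $\m$-primary, $I$ has
analytic spread $2$ and satisfies $G_2$ and $AN^-_0$. We have $\lambda(R/I)=11$
and $I^2=\m^8$, so $j(I,R)=e(\m^4)=16$. A general $x_1\in I$ has order $4$, and
$\M=R/(x_1)$. Therefore
\[
\lambda(I\M/I^2\M)=\lambda\big(R/(\m^8,x_1)\big)-\lambda(R/I)=(36-10)-11=15,
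\]
and $I$ has almost minimal $j$-multiplicity. However, $y^2z^2\notin I$, while
$\m\,y^2z^2\subseteq I$ and $I\,y^2z^2\subseteq I^2$. So the class of $y^2z^2$ in
$R/I$ is a nonzero socle element of $\gr_I(R)$, and $\dep\gr_I(R)=0<d-1$.
\end{Example}

\end{document}
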